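# Convex self-shrinkers of the fractional mean curvature flow: global existence and instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesaroni and Novaga constructed nonspherical convex shrinkers of the fractional mean curvature flow for exponents $s$ close to a threshold $\sigma(n)$. We prove that at least $n-1$ such shrinkers exist for every $s\in(\sigma,1)$. We also obtain shrinkers with the symmetry of a regular polytope on explicit intervals $(0,s_k)$, and show that the round-point theorems of Huisken and Gage–Hamilton fail for every $s\in(0,1)$. Finally, we prove that the sphere is unstable at $s=\sigma$, classify the nearby shrinkers, and prove the conjecture that they are unstable.

## 1. Introduction

Let $n\ge2$ and $0<s<1$. For a compact set $K\subset\mathbb R^n$ with smooth boundary $\Sigma$ and outer normal $\nu$, put
$$H(x)=c\int_\Sigma\frac{(x'-x)\cdot\nu(x')}{|x'-x|^{n+s}}\,dx',\qquad h(x)=x\cdot\nu(x).\tag{1}$$
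Here $c=c(n,s)$ is chosen so that the unit ball $B$ has $H\equiv1$. The fractional mean curvature flow has normal velocity $-H$, and $K$ is a *shrinker* if $H=h$.

The linearization of $H$ at $B$ acts on spherical harmonics of degree $j$ with eigenvalue $\alpha_j$, where [FFMMM]
$$\alpha_0=-s,\qquad\alpha_1=0,\qquad \alpha_j=s\sum_{i=1}^{j-1}\frac{((n+s)/2)_i}{((n-s)/2)_i}.$$
For $k\ge2$ let $s_k\in(0,1)$ be the unique exponent with $\alpha_k=1$. Then $s_2>s_3>\cdots$ and
$$\sigma:=s_2=\tfrac12\big(\sqrt{n^2+6n+1}-n-1\big).$$

### Known results

Under the classical flow, convex bodies shrink to round points [H, GH]. The fractional flow preserves convexity [CNR], and whether convex sets shrink to round points was recorded as open in [CN1]. That paper constructs nonconvex, annular shrinkers. The best previous results on convex shrinkers are those of Cesaroni and Novaga [CN2]:

* The sphere is stable for $s>\sigma$ and unstable for $s<\sigma$.
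* Branches of $O(p)\times O(n-p)$-invariant convex shrinkers bifurcate from the sphere at $s=\sigma$. They give nonspherical shrinkers for $s\neq\sigma$ in an unspecified small neighbourhood of $\sigma$ (only on the side $s>\sigma$ if $n=2$).

They leave open stability at $s=\sigma$ and the local classification for $n\ge3$, and they conjecture that their branches are unstable.

### New results

**Theorem 1.** Let $n\ge2$.

(a) Let $1\le p\le n-1$. Suppose that $\sigma<s<1$, or that $s=\sigma$ and $p>n/2$. There is a smooth, compact, uniformly convex, $O(p)\times O(n-p)$-invariant shrinker whose radial function strictly increases along the quarter circle from $e_n$ to $e_1$.

(b) Let $G$ be the symmetry group of a regular simplex (put $k=3$), of a cube (put $k=4$), or, if $n=2$, of a regular $k$-gon with $k\ge3$. For every $0<s<s_k$ there is a smooth, compact, uniformly convex, nonspherical $G$-invariant shrinker. If $n=2$, its radial function has exactly $k$ maxima.

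In (a) the points farthest from the centre form a $(p-1)$-sphere. So for **every** $s\in(\sigma,1)$ there are at least $n-1$ noncongruent nonspherical convex shrinkers. By (b), their number in the plane tends to infinity as $s\to0$.

A flow *shrinks to a round point* if it is smooth up to a time $T$ and $((1+s)(T-t))^{-1/(1+s)}(K_t-x_0)\to B$ in $C^\infty$ for some $x_0$.

**Theorem 2.** For every $n\ge2$ and every $s\in(0,1)$, some smooth uniformly convex body does not shrink to a round point.

Call a shrinker $K$ *unstable* if, for some $\delta>0$, there are bodies arbitrarily $C^\infty$-close to $K$ with the following property. Before extinction, their flows either lose smoothness or reach a shape that has no similar copy within Hausdorff distance $\delta$ of $K$.

**Theorem 3.** (a) The sphere is unstable at $s=\sigma$. Hence it is stable exactly when $s>\sigma$.

(b) Every nonspherical shrinker with $s$ close enough to $\sigma$ and $K$ close enough to $B$ in $C^3$ lies, up to rotation, on one of the branches of [CN2]. All these shrinkers are unstable.

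We claim neither uniqueness in Theorem 1 nor instability of shrinkers far from the sphere. We obtain no new shrinkers for $s\in[s_3,\sigma)$.

**Method.** Theorem 1 is proved by global continuation. The scheme combines three classical ideas: adding a forcing term in a cone [K], preserving a nodal condition [R], and preserving convexity by a strong maximum principle [CF]. The main new ingredient is a diameter bound, obtained by testing the linearized equation with a projective vector field. This is where $s<1$ is decisive.

## 2. Preliminaries

We describe star-shaped bodies by their radial function $r$ on $\mathbb S^{n-1}$. If $K$ is convex, let $L(x,\omega)$ be the length of the chord from $x\in\Sigma$ in direction $\omega$, with $L=0$ for outward directions. Polar coordinates in (1) give
$$H(x)=c\int_{\omega\cdot\nu(x)<0}L(x,\omega)^{-s}\,d\omega .\tag{2}$$

Fix $\beta\in(s,1)$. We use four known facts.

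**(A)** The map $r\mapsto H$ is smooth from positive $C^{m+1,\beta}$ functions to $C^{m,\beta-s}$. For $m=0$ this is [CFW, Theorem 2.1]. For larger $m$ it follows from the identity $Z(H(r))=DH(r)[Zr]$ for rotation fields $Z$.

**(B)** On a smooth closed $\Sigma$, the normal variation of $H$ is a positive multiple of
$$I\varphi(x)=\mathrm{PV}\!\int_\Sigma\frac{\varphi(x)-\varphi(x')}{|x-x'|^{n+s}}\,dx'$$
plus a smooth potential [FFMMM, §6]. By Lax–Milgram and the Schauder estimates of [F, §1], $I+1:C^{m+1,\beta}\to C^{m,\beta-s}$ is an isomorphism.

**(C)** Let $u:\mathbb R^{n-1}\to\mathbb R$ be measurable and Lipschitz on $B_2$, and let its subgraph have fractional curvature $f$ over $B_2$. If $f$ is Lipschitz, then $u\in C^{2,\gamma}(B_1)$ for $\gamma<s$. If $f\in C^{\ell}$ with $\ell>1$ and $\ell,\ell+s\notin\mathbb N$, then $u\in C^{\ell+1+s}(B_1)$. The bounds depend only on $n$, the exponents, $\|u\|_{C^{0,1}(B_2)}$ and the norm of $f$ [F, Theorem 1.5].

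**(D)** For a trace-free symmetric matrix $A$, let $q_A(\theta)=\theta\cdot A\theta$. By [CN2, §5], near $(s,A)=(\sigma,0)$ there are smooth $O(n)$-equivariant maps $w(s,A)=O(|A|^2)$ and $\mathsf g(s,A)$ such that $w$ has no degree-two component and
$$H-h=q_{\mathsf g(s,A)}\quad\text{for }r=1+q_A+w(s,A).$$
Shrinkers near $B$ correspond exactly to zeros of $\mathsf g$. With $(\cdot)_0$ denoting the trace-free part,
$$\mathsf g=(\alpha_2-1)A-b_n(A^2)_0+O(|s-\sigma||A|^2+|A|^3),\qquad b_n=\tfrac{2(1+\sigma)}{n+4}.\tag{3}$$
Put $A_p=\mathrm{diag}(I_p,0)-\frac pnI_n$, so that $(A_p^2)_0=\frac{n-2p}nA_p$. For $n=2$ there is $b'>0$ with
$$\mathsf g(s,tA_1)=\big((\alpha_2-1)t-b't^3+O(|s-\sigma||t|^3+|t|^5)\big)A_1 .\tag{4}$$
Theorem 1 uses (D) only when $s=\sigma$.

### The deformed equation

Write $x=(y,z)\in\mathbb R^p\times\mathbb R^{n-p}$ and $\nu=(\nu_y,\nu_z)$. For fixed $s$ we study $G$-invariant solutions of
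$$E:=\log H-\alpha\log h-\lambda|\nu_y|^2=0.\tag{5}$$
Shrinkers correspond to $(\alpha,\lambda)=(1,0)$. There are two cases. In each we fix an invariant harmonic polynomial $Y$ of degree $k$ and a rotation field $Z$.

*Block case.* Here $\alpha=1$ and $\lambda$ is the parameter. We take $G=O(p)\times O(n-p)$, $k=2$, $Y=q_{A_p}$ and $Z=x_n\partial_1-x_1\partial_n$.

*Polytope case.* Here $\lambda=0$ and $\alpha$ is the parameter.

* For the simplex, identify $\mathbb R^n$ with $\{\sum x_i=0\}\subset\mathbb R^{n+1}$. Take $Y=\sum x_i^3$ and $Z=(x_2-x_3)\partial_1+(x_3-x_1)\partial_2+(x_1-x_2)\partial_3$.
* For the cube, take $Y=\sum x_i^4-\frac3{n+2}|x|^4$ and $Z=x_1\partial_2-x_2\partial_1$.
* For the $k$-gon, take $Y=\mathrm{Re}(x_1+ix_2)^k$ and $Z=x_1\partial_2-x_2\partial_1$.

In all cases $Y$ spans the invariant harmonics of degree $k$. The $G$-conjugates of $Z$ generate $\mathfrak{so}(n)$, so an invariant function $u$ with $Zu=0$ is constant. In suitable orthonormal coordinates, $P:=ZY$ is a nonzero multiple of $\mathrm{Im}(\xi_1+i\xi_2)^k$. The reflections in its $k$ zero hyperplanes generate a dihedral group $W\subset G$.

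Call $\psi$ *$W$-odd* if $\psi\circ w=(\det w)\psi$ for $w\in W$. Dividing successively by the linear factors of $P$ shows that $\psi/P$ is smooth if $\psi$ is smooth and $W$-odd. It also shows that $|\psi/P|\le C\|\psi\|_{C^d}$ near a point lying on exactly $d$ of the hyperplanes.

For invariant $r$ the function $Zr$ is $W$-odd. We call an invariant body **admissible** if it is convex and $Zr/P\ge0$.

**Lemma 4.** Solutions of (5) of class $C^{2,\beta}$ are smooth. If $K$ is a convex solution with $0\le\alpha\le1$, $0\le\lambda\le\lambda_0$ and $B_{a_0}\subset K$, then $\Sigma\cap B_R$ has $C^m$ bounds depending only on $n,s,m,a_0,\lambda_0,R$.

*Proof.* Write $\Sigma$ locally as a graph $u(\xi)$, extended by a constant. Near the base point, the curvatures of $K$ and of the subgraph differ by a smooth function of the ambient point. So the subgraph has curvature $f(\xi,u,\nabla u)$ with $f$ smooth, and iterating (C) gives smoothness.

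In the convex case, the size of the chart, the Lipschitz norm of $u$ and the derivatives of $f$ are controlled. By (C) it suffices to bound $D^2u$. After a fixed dilation, let $N=\max_{|\xi|\le1}(1-|\xi|)|D^2u(\xi)|$ be attained at $\xi_0$, and put $\Lambda=|D^2u(\xi_0)|$.

Suppose $N\to\infty$ along a sequence. The functions $\tilde u(\xi)=\Lambda(u(\xi_0+\xi/\Lambda)-u(\xi_0))$ have bounded gradient and satisfy $|D^2\tilde u|\le2$ on $B_2$. Their curvatures are therefore uniformly Lipschitz. By (C), a subsequence converges in $C^2(B_1)$ to some $v$ with $|D^2v(0)|=1$.

The dilated bodies have curvature $O(\Lambda^{-s})$ at the base point, and the integrand in (1) is nonnegative. Fatou's lemma gives $v-\xi\cdot\nabla v=0$. Thus $v$ is linear, a contradiction. ∎

At a smooth solution, the variation of $E$ along a vector field $X$ depends only on $X\cdot\nu$. We denote it by $\mathcal L(X\cdot\nu)$. By (B), $\mathcal L$ has the form
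$$c_1(x)I+V(x)\cdot\nabla+c_2(x),\qquad c_1>0,\tag{6}$$
with smooth coefficients.

We regard $E$ as a smooth map of the parameter and of an invariant $r\in C^{k+2,\beta}$, with values in the invariant $C^{k+1,\beta-s}$ functions. The lower-order terms in (6) are compact. Hence $D_rE$ is Fredholm of index $0$ at every solution.

## 3. Two strong maximum principles

**Lemma 5.** A smooth convex solution of (5) is uniformly convex.

*Proof.* Suppose $\mathrm{II}(e,e)=0$ for a unit tangent vector $e$ at $x$. Since $\mathrm{II}\ge0$, we have $\mathrm{II}(e,\cdot)=0$ and $(\nabla_v\mathrm{II})(e,e)=0$ for all $v$. Consider the normal section $\gamma(t)=x+te-u(t)\nu(x)$, where $0\le u=O(|t|^3)$. By the Codazzi equations, the first two derivatives of $\nu\circ\gamma$ vanish at $0$. Since $(h\circ\gamma)'=\gamma\cdot(\nu\circ\gamma)'$, the same holds for $h\circ\gamma$. So (5) gives
$$(H\circ\gamma)''(0)=0.\tag{7}$$

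For $\xi\in K$ let $\ell_\omega(\xi)$ be the length of $K\cap(\xi+\mathbb R\omega)$. This is concave in $\xi$. For $0<\delta\le1$ define
$$H_\delta(\xi)=\frac c2\int_{\mathbb S^{n-1}}(\ell_\omega(\xi)+\delta)^{-s}\,d\omega .$$
Each integrand is convex on $K$. If $\omega\cdot\nu(x)\ne0$, it is also smooth near $x$, because the line meets $\Sigma$ transversally at both ends.

Let $m_t=x-d_t\nu(x)$ be the midpoint of $\gamma(t)$ and $\gamma(-t)$, so $0\le d_t=O(|t|^3)$. By Fatou's lemma,
$$\liminf_{t\to0}\frac{H_\delta(\gamma(t))+H_\delta(\gamma(-t))-2H_\delta(m_t)}{t^2}\ge c_*:=\frac{cs(s+1)}2\int\frac{(\partial_e\ell_\omega(x))^2}{(\ell_\omega(x)+1)^{s+2}}\,d\omega .$$
If the chord from $x$ in an inward direction $\omega$ ends at $x'$, then $\partial_e\ell_\omega=-e\cdot\nu(x')/(\omega\cdot\nu(x'))$. Some $x'$ has $\nu(x')=e$, so $c_*>0$.

We may replace $m_t$ by $x$ in this inequality. Indeed, concavity along the inner normal gives $\ell_\omega(m_t)\ge\ell_\omega(x)-Cd_t$, uniformly in $\omega$. Also $\int\ell_\omega(\xi)\,d\omega=2\int_K|\xi-x'|^{1-n}dx'$ is Hölder continuous with exponent $3/4$. Together these give
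$$\int|\ell_\omega(m_t)-\ell_\omega(x)|\,d\omega=O(d_t^{3/4})=o(t^2).$$
As $\ell\mapsto(\ell+\delta)^{-s}$ is Lipschitz, we obtain $(H_\delta\circ\gamma)''(0)\ge c_*$.

On $\Sigma$, $H_\delta$ is given by (1) with denominator $|x'-x|^n(|x'-x|+\delta)^s$. Write $x=r(\theta)\theta$ and $x'=r(\theta')\theta'$, and differentiate by rotating $\theta$ and $\theta'$ simultaneously. All such derivatives of $|x'-x|^2$ and of $(x'-x)\cdot\nu(x')$ are $O(|\theta-\theta'|^2)$. The differentiated integrands are thus $O(|\theta-\theta'|^{2-n-s})$, uniformly in $\delta$. Dominated convergence gives $(H\circ\gamma)''(0)\ge c_*$, contradicting (7). ∎

The next lemma also allows $k=1$, where $W$ is generated by one reflection and $P$ is linear.

**Lemma 6.** Let $\Sigma$ be a smooth $W$-invariant radial graph, and let $\mathcal M$ be an operator of the form (6) commuting with $W$. Let $g\ge0$ be smooth and $W$-invariant, with $g\not\equiv0$ and $g(\bar x)=0$. Then $\mathcal M(Pg)/P<0$ at $\bar x$.

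*Proof.* We may assume that $\bar x$ lies in the closure of an open wedge $C$ of $W$ on which $P>0$. Fix $x'\in C$ and $t>0$, and put
$$\Theta_t(x,x')=\sum_{w\in W}(\det w)\,e^{-t|x-wx'|^2}.$$
We claim that $\Theta_t(x,x')/P(x)>0$ for all $x\in\overline C$. Up to a positive factor, $\Theta_t$ is the Dirichlet heat kernel of $C$ at time $1/(4t)$. This gives the claim in $C$, and Hopf's lemma gives it on the faces. On the edge it holds because the leading Taylor term of $\Theta_t$ in $(\xi_1,\xi_2)$ is a positive multiple of $P(x)P(x')$.

Integrating against $t^{(n+s)/2-1}dt$ shows that $\mathcal K(x,x')=\sum_w(\det w)|x-wx'|^{-n-s}$ also satisfies $\mathcal K(x,x')/P(x)>0$ for $x\ne x'$.

Let $\bar x$ lie on exactly $d$ reflection hyperplanes. Let $\chi_\varepsilon$ be an invariant cutoff at scale $\varepsilon$, equal to $1$ near the orbit of $\bar x$. Since $Pg$ vanishes to order $d+2$ on this orbit, $\|\chi_\varepsilon Pg\|_{C^{d+1,\beta}}=O(\varepsilon^{1-\beta})$. By (B), $\mathcal M(\chi_\varepsilon Pg)/P\to0$ at $\bar x$. The remaining part of $\mathcal M(Pg)/P$ at $\bar x$ equals
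$$-c_1(\bar x)\int_{\Sigma\cap C}\frac{\mathcal K(x,x')}{P(x)}\Big|_{x=\bar x}\,\big((1-\chi_\varepsilon)Pg\big)(x')\,dx'.$$
This stays below a negative constant as $\varepsilon\to0$. ∎

**Corollary 7.** A nonspherical admissible solution with $\lambda\ge0$ is uniformly convex and has $Zr/P>0$. Hence all nearby solutions are admissible and nonspherical.

*Proof.* The rotation $-Z$ has normal speed $(h/r)Zr=Pg$, with $g\ge0$ and $g\not\equiv0$. It preserves $H$ and $h$. Thus $\mathcal L(Pg)=0$ in the polytope case. In the block case $\mathcal L(Pg)=2\lambda\nu_1\nu_n$ and $P=2x_1x_n$, and $x_i\nu_i\ge0$ by convexity and symmetry. In both cases $\mathcal L(Pg)/P\ge0$, so $g>0$ by Lemma 6. Uniform convexity is Lemma 5. ∎

## 4. The a priori bound

**Proposition 8.** Fix $s\in(0,1)$. In the block case there is $C$ such that every admissible solution with $\lambda\ge0$ satisfies $C^{-1}\le r\le C$ and $\lambda\le C$.

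Let $K$ be such a solution. Let $\Gamma$ be the arc of $\Sigma$ in the quadrant spanned by $e_1,e_n$, running from $ae_n$ to $be_1$. It meets every $G$-orbit in $\Sigma$. Admissibility gives $a=\min r$ and $b=\max r$. Write
$$K=\{|y|\le b,\ |z|\le\rho(|y|)\},$$
where $\rho$ is concave and nonincreasing and $\rho(0)=a$. Also write $\nu_y=\kappa y$, where $\kappa\ge0$ is smooth and invariant. We record three facts.

1. *$H$ is nondecreasing along $\Gamma$.* Indeed $\nu_1$ is nondecreasing by convexity. The derivative of $h$ is the curvature of $\Gamma$ times that of $|x|^2/2$, so it is nonnegative. Now use $H=he^{\lambda\nu_1^2}$.
2. *$b|\nu_y|\le h\le H$*, since $h$ is the support function of $K$ evaluated at $\nu$.
3. *$c_0\le a^{1+s}\le1$*, where $c_0>0$ is the curvature of the cylinder $\{|z|\le1\}$. Indeed $H(ae_n)=a$ and $B_a\subset K\subset\{|z|\le a\}$.

Let $\mu_x$ be the probability measure $cH(x)^{-1}L(x,\omega)^{-s}d\omega$ on inward directions.

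**Lemma 9.** At points of $\Gamma$ with $\nu_n>0$,
$$\frac{\mathcal L(x_1h)}{x_1}\ge1-s-(n+s)\int\omega_1^2\,d\mu_x-\kappa\Big(h+(n+s)\frac{x_n}{\nu_n}-2\lambda h\nu_n^2\Big).\tag{8}$$

*Proof.* The projective maps $\Psi_t(x)=x/(1-tx_1)$ have normal speed $x_1h$ at $t=0$. They send the hyperplane $\{v\cdot x=1\}$ to $\{(v-te_1)\cdot x=1\}$. So $\nu/h$ becomes $\nu/h-te_1$, and the variations at $t=0$ are
$$\delta\log h=h\nu_1,\qquad\delta|\nu_y|^2=-2h\nu_1|\nu_z|^2 .$$

Next,
$$\det D\Psi_t(x')=(1-tx_1')^{-n-1},\qquad \Psi_t(x')-\Psi_t(x)=\frac{1-tx_1'}{1-tx_1}\,D\Psi_t(x')(x'-x).$$
Hence the measure $(x'-x)\cdot\nu(x')\,dx'$ is multiplied by $(1-tx_1)^{-1}(1-tx_1')^{-n}$. For $x'=x+L\omega$ we also have $\delta\log|x'-x|=x_1'+\omega_1\,x\cdot\omega$. Differentiating (1) gives
$$\mathcal L(x_1h)=\int\big[(1-s)x_1-sL\omega_1-(n+s)\omega_1\,x\cdot\omega\big]d\mu_x-h\nu_1+2\lambda h\nu_1|\nu_z|^2.\tag{9}$$
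On $\Gamma$ we have $x\cdot\omega=x_1\omega_1+x_n\omega_n$ and $|\nu_z|=\nu_n$.

Let $\omega^*$ be $\omega$ with the sign of $\omega_1$ reversed. Since $x_1\ge0$, and $K$ is convex and symmetric in $x_1$,
$$L(x,\omega)\le L(x,\omega^*)\qquad\text{when }\omega_1>0 .$$
This gives $\int\omega_1L^{1-s}d\omega\le0$, that is, $\int L\omega_1\,d\mu_x\le0$.

If $\omega$ is inward and $\omega_1>0$, then $\omega_n<0$ and $\omega^*$ is inward. The pair $\omega,\omega^*$ therefore contributes nonpositively to $\int\omega_1\omega_n\,d\mu_x$. The unpaired inward directions satisfy $|\omega_n|\nu_n\le|\omega_1|\nu_1$. Thus $\int\omega_1\omega_n\,d\mu_x\le\nu_1/\nu_n$.

Insert these two bounds in (9) and divide by $x_1$. The case $x_1=0$ follows by continuity. ∎

*Proof of Proposition 8.* Suppose there are admissible solutions $K_j$ with $\lambda_j\ge0$ and $b_j\to\infty$. Along a subsequence, $a_j\to a>0$ and $\rho_j(b_jt)\to\varrho(t)$ locally uniformly on $[0,1)$. The limit $\varrho$ is positive and concave, with $\varrho(0)=a$. Concavity also gives
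$$0\le-\rho_j'(u)\le a_j/(b_j-u).\tag{10}$$

**Step 1.** *If $x^j\in\Gamma_j$ and $x^j_1/b_j\to t\in[0,1)$, then*
$$\nu(x^j)\to e_n,\qquad H(x^j)\to c_0\varrho(t)^{-s},\qquad\int\omega_1^2\,d\mu_{x^j}\to\frac1{n+s}.$$

By (10), $\nu(x^j)\to e_n$, and $K_j-x^j_1e_1$ converges locally to the cylinder $\{|z|\le\varrho(t)\}$. So the integrands in (2) converge almost everywhere. Fatou's lemma gives $\liminf H(x^j)\ge c_0\varrho(t)^{-s}$.

For the upper bound, take the ball of radius $\varrho(t)/2$ centred at $(x^j_1+1)e_1$. Move it in direction $e_n$ until it first touches $\Sigma_j$. By (10), the contact point has $\nu_y\to0$, and hence $|y|=x_1^j+1+o(1)$. Its representative $\hat x^j\in\Gamma_j$ thus lies beyond $x^j$.

The interior ball gives $L(\hat x^j,\omega)\ge\varrho(t)|\omega\cdot\nu(\hat x^j)|$ for inward $\omega$. So the integrands at $\hat x^j$ are uniformly integrable. By fact 1,
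$$H(x^j)\le H(\hat x^j)\to c_0\varrho(t)^{-s}.$$

By Scheffé's lemma, the integrands at $x^j$ now converge in $L^1$. On the cylinder, $\omega_1$ has density proportional to $(1-\omega_1^2)^{(n+s-3)/2}$ under $\mu$. Its second moment is $1/(n+s)$. This proves Step 1.

Taking $x^j=a_je_n$ gives $a^{1+s}=c_0$.

**Step 2.** *Let $M_j=\max_{\Sigma_j}\kappa/h$. Then $M_jb_j^2\to\infty$.*

On $\Gamma_j$ we have $h/\nu_n=\rho_j-x_1\rho_j'$. Passing to the limit in $h\le H$ gives
$$\varrho-t\varrho'\le a^{1+s}\varrho^{-s}\qquad\text{for a.e. }t .$$
So $D=a^{1+s}-\varrho^{1+s}\ge0$ satisfies $tD'\le(1+s)D$. That is, $D(t)/t^{1+s}$ is nonincreasing.

Suppose $M_jb_j^2\le C$ along a subsequence. From $\nu_1\le M_jx_1h$ we get $-\varrho'\le Ct(\varrho-t\varrho')$, so $D=O(t^2)$ as $t\to0$. Since $1+s<2$, this forces $D\equiv0$, that is, $\varrho\equiv a$.

Now move the ball $B_{a_j/2}$ along the $x_1$-axis until it first touches $\Sigma_j$. At the contact point, $h\le b_j|\nu_y|+a_j/2$ and $b_j|\nu_y|\le H\le(a_j/2)^{-s}\le C'$. Since $h$ is the support function, also $h\ge tb_j|\nu_y|+\rho_j(tb_j)|\nu_z|$ for every $t<1$. In the limit,
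$$\varrho(t)\le a/2+C'(1-t).$$
For $t$ near $1$ this contradicts $\varrho\equiv a$.

**Step 3: the contradiction.** Let $\kappa/h$ attain its maximum at $\bar x^j\in\Gamma_j$. There $M_j\bar x^j_1=\nu_1/h\le1/b_j$, so $\bar x^j_1/b_j\to0$ by Step 2. Step 1 therefore applies with $t=0$. In particular $\bar x^j_n\to a$, and $h(\bar x^j)\to a$ because $a_j\le h\le H$.

Translation in direction $e_1$ gives $\mathcal L\nu_1=-\nu_1/h$. Apply Lemma 6 with $P=x_1$ and $g=M_jh-\kappa$. At $\bar x^j$,
$$0\ge\frac{\mathcal L(x_1g)}{x_1}=M_j\Big(\frac{\mathcal L(x_1h)}{x_1}+1\Big),$$
and this also holds if $g\equiv0$. By (8) and Step 1,
$$1-s+o(1)\le\kappa(\bar x^j)\Big((n+s+1)a+o(1)-2\lambda_j(a+o(1))\Big).$$
Since $s<1$, it follows that $\lambda_j$ is bounded and $\liminf\kappa(\bar x^j)>0$. As $\kappa(\bar x^j)\bar x^j_1=\nu_1(\bar x^j)\to0$, we get $\bar x^j\to ae_n$.

Because $\lambda_j$ is bounded, Lemma 4 shows that $\Sigma_j$ converges smoothly to the cylinder near $ae_n$. On the cylinder $\nu_1\equiv0$. Hence $\kappa(\bar x^j)\to0$, a contradiction. So $b$ is bounded.

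**Step 4: the bound on $\lambda$.** For any admissible solution, move $B_{a/2}$ along the $x_1$-axis until it first touches $\Sigma$. At the contact point $a\le h\le b|\nu_y|+a/2$, so $|\nu_y|\ge a/(2b)$. Hence $a\,e^{\lambda a^2/(4b^2)}\le H\le(a/2)^{-s}$, which bounds $\lambda$. ∎

## 5. Proof of Theorem 1

We use the following form of Smale's mod 2 degree argument [S].

**Lemma 10.** Let $F$ be a smooth map from an open subset of a Banach space to a Banach space. Let $S\subset F^{-1}(0)$ be compact, with $DF$ Fredholm of index $1$ on $S$. Suppose that $DF(o)$ is onto at some $o\in S$, and that near $o$ the set $S$ is one of the two closed halves of the arc $F^{-1}(0)$. Then $S\setminus\{o\}$ is not open in $F^{-1}(0)$.

*Proof.* Suppose it is open. Near $o$ choose coordinates $(t,F)$ in which $S=\{t\ge0,\,F=0\}$. Take a small box $\{0<t<\varepsilon,\ \|F\|<\varepsilon\}$. Cover the compact remainder of $S\setminus\{o\}$ by finitely many small balls whose closures avoid $o$ and contain no zero outside $S$. Let $U$ be the union of the box and the balls.

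Fredholm maps are locally proper, so we may assume that $F$ is Fredholm and proper on $\overline U$. The only zero on $\partial U$ is $o$, and $U=\{t>0\}$ near $o$. By properness, for small $v$ the set $F^{-1}(v)\cap\partial U$ is the single point $(0,v)$. By the Sard–Smale theorem we may take $v$ to be a regular value. Then $F^{-1}(v)\cap\overline U$ is a compact $1$-manifold with exactly one boundary point, which is impossible. ∎

*Proof of (a).* Let $S$ be the set of admissible solutions $(\lambda,r)$ with $\lambda\ge0$ in the block case. It is compact by Proposition 8 and Lemma 4. Its only spherical element is $o=(0,1)$. At $o$, the operator $D_rE$ has eigenvalues $\alpha_j-1$, and $\partial_\lambda E=-Y-p/n$.

If $s>\sigma$, then $D_rE(o)$ is invertible and $\alpha_2>1$. The solutions near $o$ form the arc
$$r=1+\lambda\Big(\frac{Y}{\alpha_2-1}+\text{const}\Big)+O(\lambda^2).$$
They are admissible for small $\lambda\ge0$. So near $o$ the set $S$ is the half-arc $\lambda\ge0$.

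If $s=\sigma$, then $Y$ spans the kernel and cokernel of $D_rE(o)$, so $DE(o)$ is still onto. The solutions near $o$ form an arc $r=1+tY+O(t^2)$, $\lambda=O(t^2)$. Project $H-h=h(e^{\lambda|\nu_y|^2}-1)$ onto $Y$ and use (3). This gives
$$\lambda=b_n\frac{2p-n}{n}\,t^2+O(t^3).$$
For $p>n/2$, the set $S$ is therefore the half-arc $t\ge0$ near $o$.

If $o$ were the only point of $S$ with $\lambda=0$, Corollary 7 would make $S\setminus\{o\}$ open in $E^{-1}(0)$. This contradicts Lemma 10. So there is a nonspherical admissible shrinker, and Corollary 7 gives its stated properties. ∎

*Proof of (b).* Now $0<\alpha_k<1$. Let $S_0$ be the set of nonspherical admissible solutions $(\alpha,r)$ with $0\le\alpha\le1$ in the polytope case.

Comparison with balls at the extrema of $r$ gives $\min r\le1\le\max r$. Since $G$ acts irreducibly, the John ellipsoid of $K$ is a centred ball, so $\max r\le n\min r$. By Lemma 4, $S_0$ has compact closure.

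Suppose a sequence in $S_0$ converges to a spherical solution $(\alpha,1)$. By the Fredholm property, a subsequence of $(r-1)/\|r-1\|$ converges to a nonzero invariant harmonic $u$ of some degree $j\ge1$ with $\alpha_j=\alpha$. We have $Zu/ZY\ge0$ and $Zu\not\equiv0$, so $\int Zu\,ZY>0$. Since $Z$ preserves degrees, $j=k$. Thus $\overline{S_0}\subset S_0\cup\{(\alpha_k,1)\}$.

By the Crandall–Rabinowitz theorem [CR], the nonspherical solutions near $(\alpha_k,1)$ are
$$\big(\alpha(t),\,1+t(Y+v(t))\big),\qquad t\ne0,$$
where $v(t)\perp Y$ and $v(0)=0$. They are admissible exactly when $t>0$. They are also regular points of $E$, because the derivative of $t^{-1}E(\alpha,1+t(Y+v))$ in $(\alpha,v)$ is invertible at $t=0$, hence for small $t$.

Remove from $S_0$ the arc $0<t<t_0$, with $t_0$ small. What remains is a compact set $S$, which is a half-arc near the point $o$ given by $t=t_0$.

No point of $S$ has $\alpha=0$, because bounded smooth sets with constant $H$ are balls [CFSW, CFMN]. If no point had $\alpha=1$, Corollary 7 would make $S\setminus\{o\}$ open in $E^{-1}(0)$, contradicting Lemma 10. This gives the shrinker. By Corollary 7 it is uniformly convex and has $Zr/P>0$. For $n=2$ this means that $r$ has exactly $k$ maxima. ∎

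## 6. The critical exponent and round points

In the extinction rescaling, with time $\tau=-\frac1{1+s}\log(T-t)$, the flow reads
$$r_\tau=-\mathcal N(r),\qquad\mathcal N(r)=\frac rh\,(H-h).$$

We recall from [CN2, §4], which builds on [MW], the description of this flow near $B$ modulo translations and dilations. It is valid for every $s$. Up to constant rescalings, the flow becomes
$$u'=\mathcal G(u):=-\mathsf Q_u\mathcal N(1+u)$$
on little-Hölder $C^{2,\delta}$ functions without components of degree $0$ or $1$. Here $\mathsf Q_u$ is a projection depending smoothly on $u$, with $\mathsf Q_u(1+u)=0$, and $\mathsf Q_0$ removes degrees $0$ and $1$. The operator $D\mathcal G(0)$ generates an analytic semigroup and has spectrum $\{1-\alpha_j:j\ge2\}$. The time-one map $\Phi$ is smooth near $0$, also with respect to finite-dimensional parameters in the equation.

*Proof of Theorem 3(a).* Let $s=\sigma$ and use the block symmetry with $p=1$. By (3) and (4), $\mathsf g(\sigma,tA_1)=-\gamma(t)A_1$, where $\gamma(t)=c't^d(1+O(t))$ and $c'>0$. Here $d=2$ if $n\ge3$ and $d=3$ if $n=2$.

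Let $1+u_t$ be the multiple of $1+tY+w(\sigma,tA_1)$ with mean $1$. Since $\mathsf Q_u(1+u)=0$, fact (D) and the homogeneity of $H$ give
$$\mathcal G(u_t)=\gamma(t)Y_t,$$
where $Y_t=Y+O(t)$ is smooth. So $u_t$ is an equilibrium of $u'=\mathcal G(u)-\varepsilon Y_t$ for $\varepsilon=\gamma(t)$. The $\varepsilon$-derivative of the time-one map of this equation at $(u,t,\varepsilon)=0$ is $-Y$. Hence
$$\Phi(u_t)=u_t+\gamma(t)(Y+O(t)).$$

Write small invariant functions as $u_t+\xi$ with $\xi\perp Y$. On this complement, $D\Phi(0)$ has norm $\vartheta<1$ for a suitable equivalent norm. In these coordinates, $\Phi:(t,\xi)\mapsto(t',\xi')$ satisfies
$$t'=t+\gamma(t)+O(\eta),\qquad\|\xi'\|\le\vartheta\|\xi\|+O(\eta),\tag{11}$$
where $\eta=(|t|+\|\xi\|)(|\gamma(t)|+\|\xi\|)$.

Fix a small $t_0>0$. If $0<t\le t_0$ and $\|\xi\|\le\gamma(t)$, then (11) gives $t'\ge t+\gamma(t)/2$ and $\|\xi'\|\le\gamma(t)\le\gamma(t')$. So, however small $t>0$ is, the orbit of $u_t$ reaches a point with $t_0\le t\le2t_0$ and $\|\xi\|=O(t_0^2)$. Such a shape is at a fixed distance from all balls. ∎

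For $n=2$ the same escape argument works for $t<0$. Hence an invariant orbit that converges to $0$ must eventually satisfy $\|\xi\|\ge|\gamma(t)|$. Then (11) gives $\|\xi'\|\le\frac{1+\vartheta}2\|\xi\|$ and $|t'-t|\le2\|\xi\|$. Therefore:

$(\ast)$ *For $n=2$ and $s=\sigma$, an invariant orbit that converges to $0$ does so exponentially.*

*Proof of Theorem 2.* If $s>\sigma$, or if $s=\sigma$ and $n\ge3$, take a shrinker from Theorem 1(a).

In the remaining cases, use the block notation with $p=1$. Start from the ellipsoid $r=(1-Y/2)^{-1/2}$, for which $Zr/P>0$. Its flow stays convex [CNR] and invariant. Suppose it shrinks to a round point.

The function $m=Zr/P$ satisfies $m_\tau=-D\mathcal N(r)[Pm]/P$. By (B), $D\mathcal N(r)[u]=\mathcal M(hu/r)$ with $\mathcal M$ of the form (6). Let $\underline m(\tau)=\min m$. At a minimum point, Lemma 6 with $g=(h/r)(m-\underline m)$ gives
$$m_\tau\ge-\underline m\;\frac{D\mathcal N(r)[P]}{P}.$$
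By (A), the last quotient tends uniformly to $\alpha_2-1$. So for every $\varepsilon>0$,
$$\underline m(\tau)\ge c_\varepsilon\, e^{(1-\alpha_2-\varepsilon)\tau},\qquad c_\varepsilon>0 .$$

If $s<\sigma$, then $\alpha_2<1$, and this contradicts $r\to1$. If $n=2$ and $s=\sigma$, it contradicts $(\ast)$, because the two normalized times have ratio tending to $1$. ∎

## 7. Proof of Theorem 3(b)

### Classification

Let $n\ge3$ and $A=\mathrm{diag}(a_i)$. By equivariance, $\mathsf g(s,A)$ is diagonal, with entries $\mathsf g_i$. The function
$$\mathsf g_1(a_2-a_3)+\mathsf g_2(a_3-a_1)+\mathsf g_3(a_1-a_2)$$
is smooth and alternating in $a_1,a_2,a_3$. So it equals $(a_1-a_2)(a_1-a_3)(a_2-a_3)$ times a smooth function. By (3), that function has the value $-b_n\ne0$ at $(\sigma,0)$.

Hence a small zero of $\mathsf g$ has at most two distinct eigenvalues. This is automatic for $n=2$. A nonzero zero is thus conjugate to $tA_p$ with $t>0$ and $1\le p\le n-1$.

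Since $\alpha_2'(\sigma)>0$, the equation $\mathsf g(s,tA_p)/t=0$ determines $s$ uniquely from $t$. These are the branches of [CN2], because $A_p$ is conjugate to $-A_{n-p}$. Along them,
$$\alpha_2-1=b_n\tfrac{n-2p}n\,t+O(t^2).$$

### Linear instability

Let $r_*$ be such a shrinker, with $A=tA_p$, and let $J=D\mathcal N(r_*)$. We choose a symmetry class of even functions, preserved by $J$, whose degree-two part is spanned by a single $q_{A'}$. Then $D_A\mathsf g[A']=e_0A'$, and (3) and (4) give $e_0$:

* If $p\ge2$, take functions odd in $x_1$ and in $x_2$ and even in the other variables, so $q_{A'}=x_1x_2$. Then $e_0=\alpha_2-1-2b_n\frac{n-p}nt+O(t^2)=-b_nt+O(t^2)$.
* If $p=1$ and $n\ge3$, take $G$-invariant functions and $A'=A_1$. Then $e_0=-b_n\frac{n-2}nt+O(t^2)$.
* If $n=2$, the same choice gives $e_0=-2b't^2+O(t^4)$.

So $e_0<0$ for small $t>0$.

By [CN2, Lemma 5.1], the linearization of $H-h$ at $B$ is invertible off degree two, uniformly for $s$ near $\sigma$. Its linearization at $r_*$, namely $(h/r_*)J$, differs from it by $O(t)$. Fix a small $\mu_0>0$. For $0\le\mu\le\mu_0$ and small $t$, a Neumann series gives a unique $u$ in our class with degree-two part $q_{A'}$ and
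$$(h/r_*)(J+\mu)u=e(\mu)\,q_{A'}$$
for some number $e(\mu)$. The function $e$ is continuous. Differentiating the identity in (D) gives $e(0)=e_0<0$, while $e(\mu_0)\to\mu_0$ as $t\to0$. So $-J$ has an eigenvalue in $(0,\mu_0)$ with an even eigenfunction.

### Nonlinear instability

We combine a high-order approximate solution, as in Grenier's method [G], with barriers. We work with even functions.

Homogeneity gives $Jr_*=-(1+s)r_*$. Suppose $(J+\zeta)u=f$. At a maximum point of $u/r_*$, the form (6) gives $f\ge(\zeta-1-s)u$, strictly unless $u/r_*$ is constant. Applying this to $\pm u$ and using the Fredholm alternative, we find:

* for $\zeta>1+s$, the operator $J+\zeta$ is invertible;
* for $\zeta=1+s$, its kernel is $\mathbb Rr_*$, and $\mathbb Rr_*$ complements its range.

In particular the spectrum of $J$ is discrete. Let $\mu$ be the largest eigenvalue of $-J$ in $(0,1+s)$, with smooth eigenfunction $u_1$. For each $j\ge2$ and each smooth even $f$, the equation $(J+j\mu)u_j-\beta_jr_*=f$ then has a solution with $u_j$ smooth and $\beta_j\in\mathbb R$.

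Fix $N$ with $N\mu>1+s$, and let $\varepsilon=\varepsilon_0e^{\mu\tau}$. Solving order by order, we find $\hat r=r_*+\sum_{j=1}^N\varepsilon^ju_j$ and $\hat\beta=\sum_{j=2}^N\beta_j\varepsilon^j$, with coefficients independent of $\varepsilon_0$, such that
$$\hat r_\tau+\mathcal N(\hat r)-\hat\beta\hat r=O(\varepsilon^{N+1}).$$
By homogeneity, $r^\pm=e^{\pm\varepsilon^N}\hat r$ satisfy
$$r^\pm_\tau+\mathcal N(r^\pm)-\hat\beta r^\pm=\pm(N\mu-1-s)\varepsilon^Nr_*+O(\varepsilon^{N+1}).$$

For $\varepsilon$ up to a fixed small $\varepsilon_1$, these are strict outer and inner barriers for the flow with normal velocity $(1+\hat\beta)h-H$. That flow is the fractional mean curvature flow up to a time-dependent dilation and a change of time. By comparison of curvatures at a first contact point, the solution starting from $\hat r|_{\tau=0}$ stays between the barriers while it is smooth and $\varepsilon\le\varepsilon_1$.

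If it stays smooth until $\varepsilon=\varepsilon_1$, it is then within $O(\varepsilon_1^2)$ of $r_*+\varepsilon_1u_1$. The similar copies of $r_*$ form a manifold. Its tangent space at $r_*$ is spanned by odd functions (translations) and by eigenfunctions of $-J$ with eigenvalues $0$ (rotations) and $1+s$ (dilation). It therefore does not contain $u_1$.

So the solution reaches a distance at least $c''\varepsilon_1$ from this manifold, with $c''>0$ independent of $\varepsilon_0$. Letting $\varepsilon_0\to0$ proves instability. ∎
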